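\documentclass[10pt,oneside]{amsart}
\usepackage{geometry,amssymb,mathrsfs}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\PD}{\mathscr{PD}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\WW}{\mathsf{W}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}

\title[The Capelli Eigenvalue Problem for Cubic Braidings]{The Capelli Eigenvalue Problem for Cubic Braidings and Quantum Hermitian Symmetric Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the Capelli eigenvalue problem in the quantum Weyl algebra of any braiding that deforms an involution and satisfies $(c+1)(c-a)(c-g^{-1})=0$ with nonresonant parameters. The eigenvalues are values of the Knop--Sahi interpolation polynomials with parameters $(a,g)$. This extends a theorem of Letzter, Sahi and Salmasian from three families of matrix spaces to all irreducible Hermitian symmetric pairs, and to three families of modules over quantum general linear supergroups. For a Hermitian symmetric pair, we also show that the center of the quantized Levi subalgebra yields every Capelli operator, except in type $E_7$.
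\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The classical Capelli eigenvalue problem starts from an irreducible Hermitian symmetric pair, or equivalently from a simple Lie algebra with a grading $\fg=\fu^-\oplus\fl\oplus\fu^+$. The algebra $S(\fu^+)$ is a multiplicity free $\fl$-module whose summands are labeled by partitions. Each summand determines an invariant differential operator, and one asks for its spectrum. Following work with Kostant on Jordan algebras (\cite{KS}), Sahi showed that the spectrum is given by a symmetric polynomial characterized by its zeros (\cite{S2}). Knop (\cite{Kn}) and Sahi (\cite{S}) later found two-parameter deformations $P^*_\lambda(\,\cdot\,;a,g)$ of these polynomials, whose top degree terms are Macdonald polynomials. Knop asked whether they too are connected with Capelli identities.

The quantum problem was solved for square matrices by Bershtein (\cite{B}). Letzter, Sahi and Salmasian (\cite{LSS}) solved it for the quantum Weyl algebras of \cite{LSS2}, which are attached to symmetric matrices, skew symmetric matrices of even size, and square matrices. They obtain $(a,g)=(q^4,q^2)$, $(q^2,q^4)$ and $(q^2,q^2)$, respectively. Their proof uses explicit relations to show that every Capelli operator comes from the center of a quantized enveloping algebra. Their list omits two kinds of simple Jordan algebras, the spin factors and the Albert algebra, as well as the pairs that are not of tube type.

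In this paper, we treat all of these at once by showing that the answer depends only on the eigenvalues of the $R$-matrix. Set $\OO=\mathbb C[[h]]$, $\Bbbk=\mathbb C((h))$ and $q=e^h$. Fix
\[
a=q^{\ell},\qquad g=a^{\theta},\qquad\text{where }\ell\in\mathbb C^\times\text{ and }\theta\in\mathbb C\setminus\mathbb Q_{\leq0}.
\]
A \emph{cubic braiding} is a solution $c\in{\rm End}(V_\OO\otimes V_\OO)$ of the braid relation, on a free $\OO$-module $V_\OO$ of finite rank, such that
\begin{itemize}
\item $c^2\equiv1$ modulo $h$,
\item $(c+1)(c-a)(c-g^{-1})=0$.
\end{itemize}
Put $V=\Bbbk\otimes V_\OO$. The polynomial algebra of $c$ is $\PP=T(V)/(\ker(1+c))$. Given a basis $v_i$ of $V$, write $c(v_j\otimes v_l)=\sum c^{ik}_{jl}v_i\otimes v_k$. The quantum Weyl algebra $\PD$ is generated by $\PP$ and by derivatives $\partial^i$ that satisfy
\begin{equation}\label{weyl}
\partial^iv_j=\delta^i_j+\sum_{k,l}c^{ik}_{jl}\,v_k\partial^l .
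\end{equation}
For a partition $\lambda$, set $e(\lambda)=\sum_{(i,j)\in\lambda}a^{j-1}g^{1-i}$. Let $\PP_\lambda$ be the eigenspace, possibly zero, of the Euler operator $\EE=\sum v_i\partial^i$ for the eigenvalue $e(\lambda)$. Once $\PP$ is known to be the sum of these spaces, the Capelli operator $C_\lambda\in\PD$ is defined as usual by the identity element of $\PP_\lambda\otimes\PP_\lambda^*$.

\medskip\noindent
{\bf Theorem A.} {\it For every cubic braiding, $\PP=\bigoplus_\lambda\PP_\lambda$ and $\PP_\lambda$ lies in degree $|\lambda|$. For all partitions $\lambda$ and $\mu$, the operator $C_\lambda$ acts on $\PP_\mu$ by the scalar}
\[
P^*_\lambda(a^\mu;a,g)\big/P^*_\lambda(a^\lambda;a,g).
\]

Neither a quantum group nor a multiplicity free decomposition is assumed here. Now let $\fg=\fu^-\oplus\fl\oplus\fu^+$ be as above, of rank $r$ as a symmetric pair. Let $V$ be the $U_q(\fl)$-module that deforms $\fu^+$, with its $R$-matrix braiding.

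\medskip\noindent
{\bf Theorem B.} {\it For every irreducible Hermitian symmetric pair, the braiding of $V$ is cubic, with the parameters below. The $\PP_\lambda$ with $\lambda$ of length at most $r$ are the simple summands of $\PP$. The corresponding $C_\lambda$ form a basis of the $U_q(\fl)$-invariants in $\PD$, and their eigenvalues are those of Theorem A.}
\[
\begin{array}{l|l|c|c|l}
\fg&\fu^+&r&d=2\theta&(a,g)\\ \hline
A_{m+n-1}&m\times n\text{ matrices},\ m\leq n&m&2&(q^2,q^2)\\
C_n&\text{symmetric matrices}&n&1&(q^4,q^2)\\
D_n&\text{skew symmetric matrices}&\lfloor n/2\rfloor&4&(q^2,q^4)\\
B_n&\mathbb C^{2n-1}\text{ (spin factor)}&2&2n-3&(q^4,q^{4n-6})\\
D_n&\mathbb C^{2n-2}\text{ (spin factor)}&2&2n-4&(q^2,q^{2n-4})\\
E_6&\mathbb C^{16}&2&6&(q^2,q^6)\\
E_7&\mathbb C^{27}\text{ (Albert algebra)}&3&8&(q^2,q^8)
\end{array}
\]

Theorem B of \cite{LSS} corresponds to the tube type members of the first three rows. Proposition \ref{prop:converse} shows that the table is complete: no other simple module has a flat Weyl algebra of the form (\ref{weyl}). We also determine how far Theorem A of \cite{LSS} extends.

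\medskip\noindent
{\bf Theorem C.} {\it If $\fg$ is not of type $E_7$, then the action on $\PP$ identifies a polynomial subring of the center of $U_q(\fl)$ with the algebra of Capelli operators. In type $E_7$, no central element acts as the Capelli operator $C_{(1)}=\EE$.}

\medskip
Thus an argument that realizes all Capelli operators in the center cannot prove Theorem B. The exception parallels the classical one in \cite{HU} and the one for quantum symmetric pairs in \cite{L}. Theorem A also applies to three families of $U_q(\mathfrak{gl}_{m|n})$-modules (Theorem \ref{thm:super}), whose classical Capelli problem is solved in \cite{SSS}. We do not treat the resonant values $\theta\in\mathbb Q_{\leq0}$, roots of unity, or the queer and periplectic superalgebras.

Relation (\ref{weyl}) is the braided calculus of \cite{Ma}. For Hermitian symmetric pairs, algebras of this kind were introduced in \cite{SV}, and the flatness of $\PP$ is known from \cite{HK} and \cite{Z}. The closest earlier result covering the spin factors and the Albert algebra is Kamita's computation of quantum $b$-functions (\cite{Ka}), which concerns the relative invariant and its powers. Higher quantum Capelli identities of Schur type, for Weyl algebras built on reflection equation algebras, appear in \cite{JLM}, \cite{GSZ} and \cite{LLZ}. A Weyl superalgebra on quantum supermatrices is studied in \cite{W}.

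Our proof is an induction in the spirit of Okounkov and Vershik (\cite{OV}). The antipode of $\PP$ plays the role of the nabla operator of Macdonald theory. The rational functions in Section \ref{sec:KS} are familiar from the Macdonald Pieri rule (see \cite{GHT}, \cite{FT}), and the difference operator used there goes back to \cite{Kn} and \cite{O}. Lemma \ref{lem:nabla} is a form of the commutativity of quantum symmetric algebras (compare \cite{CT}).

Section \ref{sec:weyl} constructs the Weyl algebra and establishes three identities for the Euler operator. Section \ref{sec:KS} collects the facts about interpolation polynomials. The main step, the decomposition of $\PP$, is carried out in Section \ref{sec:decomp}, and Theorem A follows in Section \ref{sec:eigen}. Theorems B and C are proved in Sections \ref{sec:herm} and \ref{sec:center}. Section \ref{sec:super} deals with supergroups.

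\section{Quantum Weyl algebras}\label{sec:weyl}

\subsection{The polynomial part}
Fix a cubic braiding $c$ and write $b=g^{-1}$. The braid group $\mathbb B_n$ acts on $V^{\otimes n}$ through the operators $c_1,\dots,c_{n-1}$. Let $\mathfrak S_n$ be the quantum symmetrizer, that is, the sum of the positive lifts of all permutations. Set $\PP^n=V^{\otimes n}/\ker\mathfrak S_n$. Then $\PP=\bigoplus\PP^n$ is the Nichols algebra of $(V,c)$. Lemma \ref{lem:flat} shows that it is the quadratic algebra of the introduction.

We use the following standard facts (see \cite{HS}). The algebra $\PP$ is a graded braided Hopf algebra in which $V$ is primitive. Denote its product, coproduct and braiding by $\mm$, $\Delta$ and $c$. The components of $\Delta$ are induced by sums of braids, and the component $\PP^n\to V^{\otimes n}$ of the iterated coproduct is $\mathfrak S_n$. The antipode on $\PP^n$ is $(-1)^n\nabla$, where $\nabla$ is induced by the half twist. In particular, $\nabla=1$ on $V$, and
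\begin{equation}\label{nabla}
\mm c=\nabla\mm(\nabla^{-1}\otimes\nabla^{-1}),\qquad
\mm c^{-1}=\nabla^{-1}\mm(\nabla\otimes\nabla),\qquad
\Delta\nabla=(\nabla\otimes\nabla)c\Delta .
\end{equation}

Put $\bar V=V_\OO/hV_\OO$. Since $c^2\equiv1$, the symmetric group acts on $\bar V^{\otimes n}$. Write $S^n(\bar V)$ for the space of coinvariants.

\begin{lemma}\label{lem:flat}
We have $\PP=T(V)/(\ker(1+c))$. The image $A_n$ of $V_\OO^{\otimes n}$ in $\PP^n$ is a lattice with $A_n/hA_n=S^n(\bar V)$.
\end{lemma}
\begin{proof}
The cubic relation shows that $\ker(1+c)$ is the image of $(c-a)(c-b)$, and $(c-a)(c-b)\equiv2(1-c)$ modulo $h$. Let $A'_n$ be the quotient of $V_\OO^{\otimes n}$ by the images of all $(c_i-a)(c_i-b)$. Then $A_n'/hA_n'=S^n(\bar V)$, so $A_n'$ is generated by $k=\dim S^n(\bar V)$ elements. Each $1+c_i$ is a right factor of $\mathfrak S_n$, so $\mathfrak S_n$ factors through $A'_n$. The reduction of $\mathfrak S_n$ has rank $k$, so $\mathfrak S_n$ has rank at least $k$. Hence $A'_n$ is free of rank $k$, and $\mathfrak S_n$ is injective on it.
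\end{proof}

Call an endomorphism $F$ of $\PP^n$ \emph{natural} if it is induced by an element of $\Bbbk\mathbb B_n$. Such a map satisfies $c(F\otimes1)=(1\otimes F)c$ and $c(1\otimes F)=(F\otimes1)c$.

\begin{lemma}\label{lem:nabla}
On $\PP^n$, the operator $\nabla$ is a polynomial in $\nabla^2$. It commutes with every natural endomorphism.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:flat}, $\nabla\equiv1$ on $A_n$. Hence $\nabla=\sum_k\binom{1/2}{k}(\nabla^2-1)^k$, with $h$-adic convergence. The partial sums lie in the finite-dimensional, hence closed, subspace $\Bbbk[\nabla^2]$. The second assertion follows because the full twist is central in $\mathbb B_n$.
\end{proof}

\subsection{Derivatives}\label{sec:deriv}
Let $\pi$ be the projection of $\PP$ onto $V$. Set $D=(\pi\otimes1)\Delta$ and $D'=(1\otimes\pi)\Delta$. Write $(v\otimes x)\cdot y=v\otimes xy$. The bialgebra axiom gives the Leibniz rule
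\begin{equation}\label{leibniz}
D(xy)=D(x)\cdot y+(1\otimes\mm)(c\otimes1)(x\otimes Dy).
\end{equation}
For $f$ in the graded dual $\PP^\vee$, set $\partial_f=(f\otimes1)\Delta$. The basis dual to the $v_i$ gives operators $\partial^i$, and (\ref{leibniz}) yields (\ref{weyl}). Since $\mathfrak S_n$ is injective on $\PP^n$, products of the $\partial^i$ span the space of all $\partial_f$.

The map $\PP\otimes\PP^\vee\to{\rm End}\,\PP$, $x\otimes f\mapsto x\partial_f$, is injective. Indeed, if $k$ is the least degree in $\PP^\vee$ that occurs in a nonzero tensor, then its image acts nontrivially on $\PP^k$. The image of this map is the algebra $\PD$.

\subsection{The Euler operator}
The Euler operator is $\EE=\mm D$. We also need its companion $\bar\EE=\nabla^{-1}\mm(1\otimes\nabla)D$. Both are natural in each degree.

\begin{lemma}\label{lem:euler}
For $x\in\PP$ and $v\in V$,
\begin{align}
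\EE(xv)&=\EE(x)v+\nabla\big(\nabla^{-1}(x)v\big),\label{E1}\\
\bar\EE(vx)&=v\bar\EE(x)+\nabla^{-1}\big(v\nabla(x)\big),\label{E2}\\
D\EE&=(1\otimes\EE)D+(1\otimes\nabla^{-1})D\nabla.\label{E3}
\end{align}
\end{lemma}
\begin{proof}
By (\ref{leibniz}), $D(xv)=D(x)\cdot v+c(x\otimes v)$. Applying $\mm$ and using (\ref{nabla}) gives (\ref{E1}).

Next, $D(vx)=v\otimes x+(1\otimes\mm)(c\otimes1)(v\otimes Dx)$. Apply $\mm(1\otimes\nabla)$, and use $\nabla\mm=\mm c(\nabla\otimes\nabla)$ in the second term. There $v$ is braided past both factors of $(1\otimes\nabla)Dx$. Hence
\[
\nabla\bar\EE(vx)=v\nabla(x)+\mm c(v\otimes\nabla\bar\EE x)=v\nabla(x)+\nabla(v\,\bar\EE x),
\]
which is (\ref{E2}).

Finally, (\ref{nabla}) gives $\nabla\mm D=\mm D'\nabla$. So $\EE=\mm D'$ by Lemma \ref{lem:nabla}. The Leibniz rule and coassociativity now give
\[
D\EE=(1\otimes\mm)(D\otimes1)D'+cD'=(1\otimes\EE)D+cD'.
\]
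Since $D\nabla=(1\otimes\nabla)cD'$, this is (\ref{E3}).
\end{proof}

\section{Knop--Sahi interpolation polynomials}\label{sec:KS}

\subsection{Weights of boxes}
The box $s=(i,j)$ has weight $w_s=a^{j-1}b^{i-1}$. For a partition $\lambda$, set
\[
e(\lambda)=\sum_{s\in\lambda}w_s,\qquad\bar e(\lambda)=\sum_{s\in\lambda}w_s^{-1},\qquad T_\lambda=\prod_{s\in\lambda}w_s .
\]
In expressions such as $\lambda-s$ and $\lambda+t$, the box $s$ is removable and the box $t$ is addable. If $\lambda$ has at most $N$ rows, let $x(\lambda)$ be the point with coordinates $x_i=a^{\lambda_i}b^{i-1}$, $1\leq i\leq N$. Our assumption on $\theta$ gives
\begin{equation}\label{nonres}
a^ig^j\neq1\quad\text{for all }(i,j)\in\mathbb N^2\setminus\{(0,0)\}.
\end{equation}
In particular, the $x_i$ are distinct, and so are the weights of the addable boxes of $\lambda$. Put $M=(1-a)(1-b)$, and define
\[
\beta_i(x)=\frac{x_i-b^{N-1}}{a-1}\prod_{j\neq i}\frac{x_i-gx_j}{x_i-x_j},\qquad
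\Psi_\lambda(z)=\frac{z-b^N}{z}\prod_{i=1}^N\frac{z-x_i}{z-bx_i}.
\]
By (\ref{nonres}), $\beta_i(x(\lambda))\neq0$ exactly when row $i$ contains a removable box $s$. We then denote this value by $\beta(\lambda,s)$. Neither $\beta(\lambda,s)$ nor $\Psi_\lambda$ depends on $N$.

\begin{lemma}\label{lem:comb}
\begin{itemize}
\item[(i)] The scalars $e(\lambda)$ are pairwise distinct.
\item[(ii)] With $t$ running over the addable and $s$ over the removable boxes of $\lambda$,
\[
\Psi_\lambda(z)=\frac{\prod_t(z-w_t)}{z\prod_s(z-abw_s)}=1-\frac1z+M\sum_s\frac{\beta(\lambda,s)}{z-abw_s}.
\]
\item[(iii)] $\sum_s\beta(\lambda,s)=e(\lambda)$ and $\sum_sw_s^{-1}\beta(\lambda,s)=\bar e(\lambda)$.
\item[(iv)] If $s\neq t$ is a removable box of $\lambda+t$, then
\[
\beta(\lambda+t,s)=\beta(\lambda,s)\,\frac{(w_t-aw_s)(w_t-bw_s)}{(w_t-w_s)(w_t-abw_s)}.
\]
\end{itemize}
\end{lemma}
\begin{proof}
We have
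\begin{equation}\label{elin}
(1-a)e(\lambda)=\sum_{i=1}^N(b^{i-1}-x_i),\qquad(1-a^{-1})\bar e(\lambda)=\sum_{i=1}^N(g^{i-1}-x_i^{-1}).
\end{equation}
The series $a^z$, $z\in\mathbb C$, are linearly independent over $\mathbb C$. So $e(\lambda)$ determines the multiset $\{\lambda_i-(i-1)\theta\}$. If $\theta\in\mathbb Q_{>0}$, these numbers decrease strictly with $i$. If $\theta\notin\mathbb Q$, their classes modulo $\mathbb Q$ determine $i$. This proves (i).

For the first equality in (ii), put $x_{N+1}=b^N$. The factor $z-x_{i+1}$ cancels $z-bx_i$ whenever $\lambda_i=\lambda_{i+1}$. The remaining zeros are the $w_t$, and the remaining nonzero poles are the $bx_i=abw_s$. The second equality holds because $\Psi_\lambda(\infty)=1$, the residue at $0$ is $-1$, and the residue at $bx_i$ is $M\beta_i$.

The coefficient of $z^{-1}$ at infinity and the constant term at zero give, respectively,
\[
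-1+M\sum_s\beta(\lambda,s)=-b^N-(1-b)\sum_ix_i,\qquad
1-\frac M{ab}\sum_s\frac{\beta(\lambda,s)}{w_s}=g^N+(1-g)\sum_ix_i^{-1}.
\]
Together with (\ref{elin}), these prove (iii).

In (iv), the boxes $s$ and $t$ lie in different rows $i$ and $j$. Adding $t$ replaces $x_j=w_t$ by $aw_t$, while $x_i=aw_s$ is unchanged. Substitute this into $\beta_i$.
\end{proof}

\subsection{A recursion}
Fix $N$, and consider only partitions with at most $N$ rows. Write $f(\mu)$ for $f(x(\mu))$. We use the interpolation theorem \cite[Theorem 2.3]{Kn}, which applies by (\ref{nonres}). It states that a symmetric polynomial in $N$ variables of degree at most $k$ is uniquely determined by its values at the $x(\mu)$ with $|\mu|\leq k$, and that these values are arbitrary.

Let $f_\lambda$ be the symmetric polynomial of degree at most $|\lambda|$ with $f_\lambda(\mu)=\delta_{\lambda\mu}$ for $|\mu|\leq|\lambda|$. In the notation of \cite{LSS},
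\[
f_\lambda(\mu)=P^*_\lambda(a^\mu;a,g)/P^*_\lambda(a^\lambda;a,g).
\]

\begin{proposition}\label{prop:pieri}
For all $\lambda$ and $\mu$,
\[
\big(e(\mu)-e(\lambda)\big)f_\lambda(\mu)=\sum_tw_t\,\beta(\lambda+t,t)\,f_{\lambda+t}(\mu),
\]
where $t$ runs over the addable boxes of $\lambda$ in the first $N$ rows.
\end{proposition}
\begin{proof}
For a symmetric polynomial $f$, set
\[
\mathcal Lf=\sum_{i=1}^Nax_i^{-1}\beta_i(x)\big(f(x)-f(x_1,\dots,x_i/a,\dots,x_N)\big).
\]
The difference in parentheses is divisible by $x_i$. The sum is symmetric, and its denominator divides the Vandermonde determinant. Hence $\mathcal Lf$ is a symmetric polynomial of degree at most $\deg f$. By Lemma \ref{lem:comb}(iii),
\[
(\mathcal Lf)(\mu)=\bar e(\mu)f(\mu)-\sum_sw_s^{-1}\beta(\mu,s)f(\mu-s).
\]
Evaluating at all $\mu$ with $|\mu|\leq|\lambda|$ shows that $\mathcal Lf_\lambda=\bar e(\lambda)f_\lambda$.

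Now let $|\mu|=|\lambda|+1$. Then $\bar e(\mu)-\bar e(\lambda)\equiv1$ is nonzero, and it equals $w_t^{-1}$ if $\mu=\lambda+t$. The last display therefore gives $f_\lambda(\mu)=\beta(\mu,t)$ if $\mu=\lambda+t$, and $f_\lambda(\mu)=0$ otherwise.

It follows that the asserted identity holds whenever $|\mu|\leq|\lambda|+1$. By (\ref{elin}), both sides are symmetric polynomials in $x(\mu)$ of degree at most $|\lambda|+1$. So the identity holds for all $\mu$.
\end{proof}

\section{Decomposition of the polynomial part}\label{sec:decomp}

For $|\lambda|=n$, define $\PP_\lambda$ as the $e(\lambda)$-eigenspace of $\EE$ in $\PP^n$. Once $\PP^n$ is known to be the sum of these spaces, let $p_\lambda$ be the projection onto $\PP_\lambda$, extended by zero in other degrees. It is a polynomial in $\EE$ on $\PP^n$, so it is natural. Set
\[
D_\lambda=(1\otimes p_\lambda)D,\qquad Q_\lambda=\mm D_\lambda .
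\]
The operator $Q_\lambda$ is a natural endomorphism of $\PP^{n+1}$.

\begin{theorem}\label{thm:decomp}
The following hold for all $n\geq1$, $|\lambda|=n$ and $|\nu|=n-1$.
\begin{itemize}
\item[(i)] $\PP^n=\bigoplus_{|\lambda|=n}\PP_\lambda$, and $\nabla$ acts on $\PP_\lambda$ by $T_\lambda$.
\item[(ii)] $\PP_\nu V\subseteq\bigoplus_t\PP_{\nu+t}$.
\item[(iii)] $D_\nu$ vanishes on $\PP_\lambda$ unless $\nu=\lambda-s$ for some $s$. In that case, $Q_\nu$ acts on $\PP_\lambda$ by $\beta(\lambda,s)$.
\end{itemize}
\end{theorem}
\begin{proof}
We have $\PP^0=\PP_\emptyset$, and the case $n=1$ is clear. Assume the theorem up to degree $n$. Fix $\lambda$ with $|\lambda|=n$, and put
\[
\NN=\PP_\lambda V,\qquad\WW=T_\lambda^{-1}\nabla,\qquad\beta_s=\beta(\lambda,s).
\]
We will show that $\WW$ is diagonalizable on $\NN$, with eigenvalues among the weights of the addable boxes of $\lambda$.

\medskip\noindent
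{\bf Step 1: The Euler operators on $\NN$.}
Since $p_\lambda$ is natural, $c$ interchanges $\PP_\lambda\otimes V$ and $V\otimes\PP_\lambda$. By (\ref{nabla}), $\nabla$ interchanges $\PP_\lambda V$ and $V\PP_\lambda$. Thus $\NN$ is stable under $\nabla^2$, and hence under $\nabla$ by Lemma \ref{lem:nabla}. It follows that $\NN=V\PP_\lambda$.

By (iii) and Lemma \ref{lem:comb}(iii), $\bar\EE$ acts on $\PP_\lambda$ by $\sum_sw_s^{-1}\beta_s=\bar e(\lambda)$. So (\ref{E1}) and (\ref{E2}) give
\begin{equation}\label{onN}
\EE=e(\lambda)+\WW,\qquad\bar\EE=\bar e(\lambda)+\WW^{-1}\qquad\text{on }\NN.
\end{equation}

\medskip\noindent
{\bf Step 2: The components of $D$ on $\NN$.}
Let $y=xv$ with $x\in\PP_\lambda$ and $v\in V$. Then
\begin{equation}\label{Dy}
Dy=c(x\otimes v)+\sum_sD_{\lambda-s}(x)\cdot v .
\end{equation}
The first term lies in $V\otimes\PP_\lambda$. By (ii), the term indexed by $s$ lies in $\bigoplus_tV\otimes\PP_{\lambda-s+t}$.

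Call $\kappa=\lambda-s+t$ with $t\neq s$ a \emph{neighbor} of $\lambda$. A neighbor determines both $s$ and $t$. We see that $D_\kappa\NN=0$ unless $\kappa$ is $\lambda$ or a neighbor. For a neighbor, $D_\kappa y$ is the $\kappa$-component of $D_{\lambda-s}(x)\cdot v$.

By (\ref{E3}), $D_\kappa(\EE-e(\kappa)-T_\kappa^{-1}\nabla)=0$. For a neighbor $\kappa$, (\ref{onN}) gives
\[
\EE-e(\kappa)-T_\kappa^{-1}\nabla=(w_t-w_s)(w_t^{-1}\WW-1)\qquad\text{on }\NN.
\]
Here $w_t\neq w_s$, since $e(\kappa)\neq e(\lambda)$. Therefore
\begin{equation}\label{neighbor}
D_\kappa(\WW-w_t)=0\quad\text{on }\NN,\qquad\text{and so}\qquad T_\kappa^{-1}\nabla=w_s\quad\text{on }Q_\kappa\NN.
\end{equation}
The second statement uses the fact that $Q_\kappa$ commutes with $\nabla$.

For each removable box $s$ of $\lambda$, define
\[
Y_s=\sum_{t\neq s}Q_{\lambda-s+t},\qquad Z_s=\beta_s-Y_s .
\]
By (iii), $\mm(D_{\lambda-s}(x)\cdot v)=\beta_sy$. Hence $Z_sy$ is obtained by applying $\mm$ to the $\lambda$-component of $D_{\lambda-s}(x)\cdot v$. In particular, $Z_s\NN\subseteq V\PP_\lambda=\NN$. Since $\mm c(x\otimes v)=\WW y$, formula (\ref{Dy}) gives
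\begin{equation}\label{Qlam}
Q_\lambda=\WW+\sum_sZ_s\qquad\text{on }\NN.
\end{equation}

\medskip\noindent
{\bf Step 3: The cubic relation.}
Fix $s$. Put $\xi=D_{\lambda-s}(x)$ and $\zeta=\xi\cdot v$. By (\ref{nabla}), $D\nabla^2=(1\otimes\nabla^2)c^2D$, so $c^2\xi=w_s^2\xi$. Let
\[
\eta=c(\xi)\otimes v\in\PP_{\lambda-s}\otimes V\otimes V,
\]
and let $\mm_3$ be the threefold product. Since $\mm(c-a)(c-b)=0$ on $V\otimes V$,
\begin{equation}\label{three}
\mm_3(1\otimes c)\eta+ab\,\mm_3(1\otimes c^{-1})\eta=(a+b)\,\mm_3\eta .
\end{equation}

By (\ref{nabla}), $\mm_3\eta=w_s\beta_sy$. Each of the braids $(1\otimes c^{\pm1})(c^{\pm1}\otimes1)$ carries the first factor of $\xi\otimes v$ across the other two. As $c\xi=w_s^2c^{-1}\xi$, we get
\[
\mm_3(1\otimes c)\eta=\mm c(\zeta),\qquad\mm_3(1\otimes c^{-1})\eta=w_s^2\,\mm c^{-1}(\zeta).
\]
On $V\otimes\PP_\kappa$, we have $\mm c^{\pm1}=(T_\kappa^{-1}\nabla)^{\pm1}\mm$. Splitting $\zeta$ into its components and using (\ref{neighbor}) yields
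\[
\mm c^{\pm1}(\zeta)=w_s^{\pm1}Y_sy+\WW^{\pm1}Z_sy .
\]
So (\ref{three}) becomes
\[
(1+ab)w_sY_s+(\WW+abw_s^2\WW^{-1})Z_s=(a+b)w_s\beta_s\qquad\text{on }\NN.
\]
Substituting $Y_s=\beta_s-Z_s$ gives
\begin{equation}\label{Zs}
(\WW-w_s)(\WW-abw_s)Z_s=-Mw_s\beta_s\WW\qquad\text{on }\NN.
\end{equation}
The right side is invertible and $\NN$ is finite-dimensional. Hence $\WW-w_s$ and $\WW-abw_s$ are invertible on $\NN$.

\medskip\noindent
{\bf Step 4: The characteristic identity.}
By definition, $\bar\EE=\sum_\kappa T_\kappa\nabla^{-1}Q_\kappa$ on $\PP^{n+1}$. Using (\ref{neighbor}) and (\ref{Qlam}), we find that on $\NN$
\[
\bar\EE=\WW^{-1}Q_\lambda+\sum_sw_s^{-1}Y_s=1+\bar e(\lambda)+\sum_s(\WW^{-1}-w_s^{-1})Z_s .
\]
By (\ref{Zs}), $(\WW^{-1}-w_s^{-1})Z_s=M\beta_s(\WW-abw_s)^{-1}$. Comparison with (\ref{onN}) now shows that
\[
1-\WW^{-1}+M\sum_s\beta_s(\WW-abw_s)^{-1}=0\qquad\text{on }\NN.
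\]
By Lemma \ref{lem:comb}(ii), this says that $\prod_t(\WW-w_t)=0$ on $\NN$, where $t$ runs over the addable boxes of $\lambda$.

The $w_t$ are distinct, so $\NN=\bigoplus_t\NN_t$ with $\WW=w_t$ on $\NN_t$. On $\NN_t$, we have $\nabla=T_{\lambda+t}$ and $\EE=e(\lambda+t)$. Since $\PP^{n+1}=\sum_\lambda\PP_\lambda V$ and $e$ is injective, (i) and (ii) hold in degree $n+1$. Moreover, $\PP_\mu$ is the sum of the spaces $\NN_t$ attached to the pairs $(\lambda,t)$ with $\lambda+t=\mu$.

\medskip\noindent
{\bf Step 5: Proof of (iii).}
It suffices to work on $\NN_t$. Put $\mu=\lambda+t$. Suppose that $\kappa\neq\lambda$ and $D_\kappa\NN_t\neq0$. By Step 2, $\kappa=\lambda-s+t'$ is a neighbor with $w_{t'}=w_t$. The box $t'$ is addable for $\lambda$, because $\lambda\cup\kappa$ is a partition. Hence $t'=t$ and $\kappa=\mu-s$.

Conversely, let $s\neq t$ be a removable box of $\mu$. Then $\mu-s$ is a neighbor of $\lambda$, and $Q_{\mu-s}=Y_s$ on $\NN_t$ by the previous paragraph. By (\ref{Zs}) and Lemma \ref{lem:comb}(iv), this operator is the scalar
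\[
\beta_s\left(1+\frac{Mw_sw_t}{(w_t-w_s)(w_t-abw_s)}\right)
=\beta_s\frac{(w_t-aw_s)(w_t-bw_s)}{(w_t-w_s)(w_t-abw_s)}=\beta(\mu,s).
\]
Finally, $\sum_\kappa Q_\kappa=\EE=e(\mu)$ on $\NN_t$. So Lemma \ref{lem:comb}(iii) gives $Q_\lambda=\beta(\mu,t)$ there.
\end{proof}

\section{Eigenvalues of Capelli operators}\label{sec:eigen}

Choose a basis $y_k$ of $\PP_\lambda$, and let $y^k$ be the dual basis, extended by zero on the other summands. The Capelli operator is
\[
C_\lambda=\sum_ky_k\,\partial_{y^k}=\mm(p_\lambda\otimes1)\Delta\in\PD .
\]
It preserves degree, vanishes in degrees less than $|\lambda|$, and equals $p_\lambda$ in degree $|\lambda|$.

\begin{lemma}\label{lem:rec}
We have $(\EE-e(\lambda))C_\lambda=\sum_tw_t\,\beta(\lambda+t,t)\,C_{\lambda+t}$.
\end{lemma}
\begin{proof}
By (\ref{leibniz}), $\EE\mm=\mm(\EE\otimes1)+\mm(\mm c\otimes1)(1\otimes D)$. Compose on the right with $(p_\lambda\otimes1)\Delta$ and use coassociativity. This gives
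\[
(\EE-e(\lambda))C_\lambda=\mm(F\otimes1)\Delta,\qquad\text{where }F=\mm c(p_\lambda\otimes\pi)\Delta .
\]
By (\ref{nabla}), $F=\mm(\pi\otimes p_\lambda)c\Delta=T_\lambda^{-1}Q_\lambda\nabla$. By Theorem \ref{thm:decomp}, this equals $\sum_tw_t\beta(\lambda+t,t)p_{\lambda+t}$.
\end{proof}

Together with Theorem \ref{thm:decomp}(i), the next result proves Theorem A.

\begin{theorem}\label{thm:main}
Let $\mu$ have at most $N$ rows. Then $C_\lambda$ acts on $\PP_\mu$ by $f_\lambda(\mu)$ if $\lambda$ has at most $N$ rows, and by zero otherwise.
\end{theorem}
\begin{proof}
The assertion is clear for $|\lambda|\geq|\mu|$. We proceed by downward induction on $|\lambda|$. Let $|\lambda|<|\mu|$, so that $\EE-e(\lambda)$ is invertible on $\PP^{|\mu|}$.

If $\lambda$ has more than $N$ rows, then so does each $\lambda+t$, and Lemma \ref{lem:rec} gives $C_\lambda\PP_\mu=0$. Otherwise, Lemma \ref{lem:rec} and Proposition \ref{prop:pieri} give, for $y\in\PP_\mu$,
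\[
(\EE-e(\lambda))C_\lambda y=(e(\mu)-e(\lambda))f_\lambda(\mu)\,y=(\EE-e(\lambda))f_\lambda(\mu)\,y .
\]
Cancel $\EE-e(\lambda)$.
\end{proof}

\section{Hermitian symmetric pairs}\label{sec:herm}

\subsection{Roots and modules}
Let $\fg=\fu^-\oplus\fl\oplus\fu^+$ be the grading of a simple Lie algebra defined by a simple root that has coefficient one in the highest root. Normalize the invariant form so that the shortest roots have squared length $2$. Let $\ell$ be the squared length of a long root, and let $\rho$ be the half sum of the positive roots of $\fl$.

We recall the Hua--Kostant--Schmid decomposition (\cite{Sch}; see also \cite{FK}). There are pairwise orthogonal long roots $\gamma_1,\dots,\gamma_r$ of $\fu^+$, with $\gamma_1$ the highest root, that have the following two properties.
\begin{itemize}
\item $S^n(\fu^+)$ is the multiplicity free sum of the simple modules of highest weights $\Lambda_\lambda=\sum\lambda_i\gamma_i$, where $|\lambda|=n$ and $\lambda$ has at most $r$ rows.
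\item $(\rho,\gamma_i-\gamma_{i+1})=\ell d/2$ for $1\leq i<r$, with $d$ as in the table.
\end{itemize}
Set $a=q^\ell$ and $g=a^{d/2}$. With $\chi(\Lambda)=(\Lambda,\Lambda+2\rho)$, we obtain
\begin{equation}\label{casimir}
q^{\chi(\Lambda_\lambda)-|\lambda|\chi(\gamma_1)}=q^{\ell\sum\lambda_i(\lambda_i-1)-\ell d\sum(i-1)\lambda_i}=T_\lambda^2 .
\end{equation}

Let $U=U_q(\fl)$ be the $\Bbbk$-algebra generated by the Chevalley generators of $\fl$ and the elements $K_\xi$, where $\xi$ lies in the weight lattice $X$ of $\fg$. Write $L(\Lambda)$ for its simple module of highest weight $\Lambda$, and put $V=L(\gamma_1)$. The universal $R$-matrix, with Cartan factor $q^{(\cdot,\cdot)}$, gives a braiding $c$ on an $\OO$-form of $V$ that reduces to the flip. By \cite{Dr}, the full twist acts on the $L(\Lambda)$-isotypic component of $V^{\otimes n}$ by $q^{\chi(\Lambda)-n\chi(\gamma_1)}$.

\begin{lemma}\label{lem:cubic}
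The braiding $c$ is cubic with parameters $(a,g)$.
\end{lemma}
\begin{proof}
Let $\Omega=\sum X_k\otimes X^k$, for dual bases of $\fl$. Identify $\fu^-$ with the dual of $\fu^+$. For $u,v\in\fu^+$ and $f\in\fu^-$, invariance of the form gives
\begin{equation}\label{jacobi}
[[u,f],v]=(f\otimes1)\,\Omega(u\otimes v).
\end{equation}
The left side is symmetric in $u$ and $v$, since $[u,v]=0$. Hence $\Omega$ annihilates $\bigwedge^2\fu^+$.

On the isotypic component of highest weight $\Lambda$, we have $2\Omega=\chi(\Lambda)-2\chi(\gamma_1)$. So $c^2=1$ on the components that occur in $\bigwedge^2\fu^+$. By (\ref{casimir}), $c^2$ equals $a^2$ and $g^{-2}$ on the components $\Lambda_{(2)}$ and $\Lambda_{(1,1)}$ of $S^2\fu^+$. The second of these is absent if $r=1$. As $a^2\neq1\neq g^{-2}$, no isotypic component meets both the exterior and the symmetric square. Since $c$ reduces to the flip, it acts on the respective components by $-1$, $a$ and $g^{-1}$.
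\end{proof}

\subsection{Invariant operators}
The maps $\mm$ and $\Delta$ are $U$-linear. So the identification $\PD=\PP\otimes\PP^\vee$ of Section \ref{sec:deriv} intertwines the adjoint action on $\PD$ with the action on the tensor product. The next result, together with Lemma \ref{lem:cubic}, proves Theorem B.

\begin{theorem}\label{thm:herm}
If $\lambda$ has at most $r$ rows, then $\PP_\lambda\cong L(\Lambda_\lambda)$. Otherwise $\PP_\lambda=0$. The nonzero $C_\lambda$ form a basis of $\PD^U$, and $C_\lambda\mapsto f_\lambda$ is an algebra isomorphism from $\PD^U$ onto $\Bbbk[x_1,\dots,x_r]^{S_r}$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:flat}, $\PP^n$ has the same character as $S^n(\fu^+)$. So $\PP=\bigoplus L_\lambda$ with $L_\lambda\cong L(\Lambda_\lambda)$. The operators $\EE$ and $\nabla$ act on each $L_\lambda$ by scalars. By (\ref{casimir}) and the congruence $\nabla\equiv1$, the scalar for $\nabla$ is $T_\lambda$.

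We show by induction on $|\mu|$ that $\EE=e(\mu)$ on $L_\mu$. The case $\mu=\emptyset$ is clear. Otherwise $L_\mu\subseteq L_\lambda V$ for some $\lambda$ with $|\lambda|=|\mu|-1$. Then $\sum(\mu_i-\lambda_i)\gamma_i$ is a weight of $V$, and hence a root. The $\gamma_i$ are orthogonal and long, so $\mu=\lambda+t$ for a box $t$. By (\ref{E1}), $\EE$ acts on $L_\mu$ by $e(\lambda)+T_\mu/T_\lambda=e(\mu)$.

Thus $L_\mu=\PP_\mu$, and all other $\PP_\mu$ vanish. Schur's lemma shows that the nonzero $C_\lambda$ form a basis of $(\PP\otimes\PP^\vee)^U$. The last assertion follows from Theorem \ref{thm:main} with $N=r$, since the $f_\lambda$ form a basis of the symmetric polynomials.
\end{proof}

\begin{remark}
{\rm The module $V$ and its braiding are defined over $\mathbb C(q)$, so Theorem \ref{thm:herm} holds over that field. For symmetric and skew symmetric matrices, $V$ lies in the tensor square of the vector representation, and $c=\check R_2\check R_1\check R_3\check R_2$. For rectangular matrices, $c=\check R\otimes\check R$. After rescaling the generators, (\ref{weyl}) is then the mixed relation of \cite[Section 5.1]{LSS}, where these products of four or two $R$-matrices are written in coordinates. This is how Theorem B recovers \cite[Theorem B]{LSS}.}
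\end{remark}

\subsection{Completeness of the list}
The following converse uses the usual construction of a graded Lie algebra from a moment map. It should be compared with the classification of flat modules in \cite{Z}.

\begin{proposition}\label{prop:converse}
Let $\fl$ be reductive with a nondegenerate invariant form. Let $\bar V$ be a faithful finite-dimensional simple module on which the center acts nontrivially, and let $c$ be the $R$-matrix braiding of its quantization $V$. Suppose that the derivatives defined by (\ref{weyl}) descend to $T(V)/(I)$, where $I$ is a deformation of $\bigwedge^2\bar V$. Then $(\fl,\bar V)=(\fl,\fu^+)$ for an irreducible Hermitian symmetric pair.
\end{proposition}
\begin{proof}
The derivatives must annihilate $I$, which means that $(1+c)I=0$. Since $c^2=1+2h\Omega+O(h^2)$, it follows that $\Omega$ annihilates $\bigwedge^2\bar V$. By transposition, it also annihilates $\bigwedge^2\bar V^*$.

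On $\fg=\bar V^*\oplus\fl\oplus\bar V$, let $\fl$ act naturally and let $\bar V$ and $\bar V^*$ be abelian. Define $[u,f]\in\fl$ by $([u,f],Y)=f(Yu)$ for $Y\in\fl$. The Jacobi identity for triples containing an element of $\fl$ follows from invariance. For the other triples, it follows from (\ref{jacobi}) and its dual.

The grading of $\fg$ is given by a central element of $\fl$, so every ideal is graded. Since $\bar V$ is faithful and simple, a nonzero ideal contains $\bar V$ or $\bar V^*$. It then contains $[\bar V,\bar V^*]=\fl$, and hence all of $\fg$. So $\fg$ is simple.
\end{proof}

\section{The center and Capelli operators}\label{sec:center}

We keep the notation of Section \ref{sec:herm} and use two standard facts about the center of $U$ (see \cite[Chapter 6]{Ja}).
\begin{itemize}
\item For each finite-dimensional $\fl$-module $F$ with weights in $X$, the quantum trace gives a central element $z_F$ that acts on $L(\Lambda)$ by $\sum_\xi\dim F_\xi\;q^{2(\xi,\Lambda+\rho)}$.
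\item Every central element acts on $L(\Lambda)$ by $\varphi(\Lambda+\rho)$. Here $\varphi$ is a finite linear combination of the functions $q^{(\xi,\cdot)}$, $\xi\in X$, and is invariant under the Weyl group $W_\fl$.
\end{itemize}
We express eigenvalues on $\PP_\lambda$ in the variables $x_i=a^{\lambda_i}g^{1-i}$, and write $\sigma_k$ for the elementary symmetric polynomials in these variables. The next theorem contains Theorem C.

\begin{theorem}\label{thm:center}
If $\fg$ is not of type $E_7$, there are central elements $z_1,\dots,z_r$ such that the action on $\PP$ defines an isomorphism $\Bbbk[z_1,\dots,z_r]\to\PD^U$. In type $E_7$, the algebra $\PD^U$ is generated by $\EE$ and the images of two central elements, but no central element acts as $\EE$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:herm}, the first assertion follows once $\sigma_1,\dots,\sigma_r$ are shown to be eigenvalue functions of central elements.

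\medskip\noindent
{\bf Matrix types.}
The exterior powers of the vector representation of $\mathfrak{gl}_n$ give the elementary symmetric polynomials in $y_j=q^{2(\epsilon_j,\Lambda_\lambda+\rho)}$. For rectangular matrices, we use the factor $\mathfrak{gl}_m$ instead.

For rectangular and symmetric matrices, $(y_1,\dots,y_r)$ is a constant multiple of $(x_1,\dots,x_r)$. For skew symmetric matrices, $\gamma_i=\epsilon_{2i-1}+\epsilon_{2i}$. Hence $y_{2i-1}=q^{n-1}x_i$ and $y_{2i}=q^{n-3}x_i$, while $y_n$ is constant if $n$ is odd. The $k$th power sum of the $y_j$ is therefore a nonzero multiple of $\sum x_i^k$ plus a constant. These power sums generate the symmetric polynomials.

\medskip\noindent
{\bf Spin factors.}
Here $\gamma_1=\epsilon_1+\epsilon_2$ and $\gamma_2=\epsilon_1-\epsilon_2$, and the $\epsilon_2$-coordinate of $\rho$ is $d/2$. The character of weight $\epsilon_1$ gives $a^{|\lambda|}$, a multiple of $\sigma_2$. The full spin module, with weights $\frac12(\epsilon_1\pm\epsilon_2\pm\dots\pm\epsilon_n)$, gives a nonzero multiple of $a^{\lambda_1}+a^{\lambda_2-d/2}=\sigma_1$.

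\medskip\noindent
{\bf Type $E_6$.}
Here $\fl=\mathfrak{so}_{10}\oplus\mathbb C$ and $\rho=(4,3,2,1,0)$. We have
\[
\gamma_1=\omega+\tfrac12(1,1,1,1,1),\qquad\gamma_2=\omega+\tfrac12(1,-1,-1,-1,-1),
\]
where $\omega$ is central and $(\omega,\omega)=3/4$. The character of weight $\frac43\omega$ gives a multiple of $\sigma_2$. The ten-dimensional module with weights $\frac23\omega\pm\epsilon_j$ gives
\[
a^7\sigma_2+(1+a+a^2+a^3)\sigma_1+a^{-4}.
\]

\medskip\noindent
{\bf Type $E_7$.}
Here $[\fl,\fl]$ has type $E_6$. The orthogonal complement of the $\gamma_i$ is the root space of its standard subsystem of type $D_4$. Let $\rho_0$ be the half sum of the positive roots of this subsystem, so that $\rho=4\gamma_1-4\gamma_3+\rho_0$. For $u\in\mathbb Z^3$, put $\xi(u)=\sum u_i\gamma_i+\rho_0$. Then
\[
\Lambda_\lambda+\rho=\xi(u),\qquad\text{where }u=(\lambda_1+4,\lambda_2,\lambda_3-4)\text{ and }a^{u_i}=a^4x_i .
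\]
By the Peirce decomposition, the weights of $V$ are the $\gamma_i$ and the $\frac12(\gamma_i+\gamma_j)+\varpi$ for $i<j$. For each pair $i<j$, $\varpi$ runs over the weights of an eight-dimensional simple $D_4$-module. The inner products of these $27$ weights with $\xi(u)$ are
\begin{equation}\label{27}
2u_i,\qquad u_i+u_j+k\quad\big(i<j,\ k=0,0,\pm1,\pm2,\pm3\big).
\end{equation}
So $z_V$ gives $a^8\big(\sigma_1^2+\sigma_2\sum_{k=1}^3(a^k+a^{-k})\big)$. The character of weight $\frac12(\gamma_1+\gamma_2+\gamma_3)$ gives a multiple of $\sigma_3$. By (\ref{elin}), $\EE$ gives a nonconstant affine function of $\sigma_1$. Hence these three operators generate $\PD^U$.

Now take $u=(1,2,-3)$, so that $\xi=\xi(u)$ is orthogonal to the center of $\fl$. The multiset (\ref{27}) consists of $\pm6,\pm5$ once each, $\pm4,\pm3$ twice each, and $\pm2,\pm1,0$ three times each. In particular, it is symmetric about zero.

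Let $\xi^+$ be the dominant conjugate of $\xi$. The weight poset of $V$ begins with a chain of three weights, whose differences are the simple roots on one long arm of the $E_6$ diagram. It ends with the corresponding chain for the other long arm. So the gaps between the three largest values in (\ref{27}) are the labels of $\xi^+$ on one arm, and the gaps between the three smallest are its labels on the other. By symmetry of the multiset, $\xi^+$ is fixed by the diagram automorphism $-w_0$. Thus $\xi$ is conjugate to $-\xi$. Since $-1$ belongs to the Weyl group of $D_4$, we conclude that $\xi(u)$ and $\xi(-u)$ are conjugate under $W_\fl$.

Suppose that a central element acts as $\EE$, and let $\varphi$ be its invariant function. Then
\[
\varphi(\xi(u))=A+B\,(a^{u_1}+a^{u_2}+a^{u_3})
\]
for all $u$ that come from partitions, where $A,B\in\Bbbk$ and $B\neq0$. Both sides are finite linear combinations of characters of $\mathbb Z^3$, and they agree on a translate of a monoid that generates $\mathbb Z^3$. By linear independence of characters, they agree everywhere. Taking $u=\pm(1,2,-3)$ gives $a+a^2+a^{-3}=a^{-1}+a^{-2}+a^3$, which is false.
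\end{proof}

\section{Quantum supergroups}\label{sec:super}

Let $\mathbb V$ be the vector representation of $U_q(\mathfrak{gl}_{m|n})$. Its braiding $\check R$ satisfies $(\check R-q)(\check R+q^{-1})=0$ and reduces to the graded flip. So the Hecke algebra $H_k$ acts on $\mathbb V^{\otimes k}$. Schur--Weyl duality (\cite{Mi}) states that
\[
\mathbb V^{\otimes k}=\bigoplus_\nu L_{m|n}(\nu)\otimes S^\nu .
\]
Here the $S^\nu$ are the simple $H_k$-modules, $L_{m|n}(\nu)=0$ if $\nu_{m+1}>n$, and the remaining $L_{m|n}(\nu)$ are pairwise nonisomorphic simple modules. Let $\mathbb V'$ be the vector representation of a second algebra $U_q(\mathfrak{gl}_{m'|n'})$.

\begin{theorem}\label{thm:super}
The following modules have cubic braidings, with the indicated parameters and summands.
\begin{itemize}
\item $V=S^2_q\mathbb V$: $(a,g)=(q^4,q^2)$ and $\PP_\lambda\cong L_{m|n}(2\lambda_1,2\lambda_2,\dots)$.
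\item $V=\bigwedge^2_q\mathbb V$: $(a,g)=(q^2,q^4)$ and $\PP_\lambda\cong L_{m|n}(\lambda_1,\lambda_1,\lambda_2,\lambda_2,\dots)$.
\item $V=\mathbb V\otimes\mathbb V'$: $(a,g)=(q^2,q^2)$ and $\PP_\lambda\cong L_{m|n}(\lambda)\otimes L_{m'|n'}(\lambda)$.
\end{itemize}
In each case, the Capelli operators attached to the simple summands of $\PP$ have the eigenvalues given in Theorem A.
\end{theorem}
\begin{proof}
In the first two cases, $V$ is the image of an idempotent of $H_2$, and $c=\check R_2\check R_1\check R_3\check R_2$. So $c^2\equiv1$, and the cubic relation on $V\otimes V$ follows from an identity in $H_4$. This identity holds by Lemma \ref{lem:cubic}, because $H_4$ acts faithfully when $n=0$ and $m\geq4$. Thus Theorem A applies.

Let $|\lambda|=k$. The map $\mathfrak S_k$ embeds $\PP^k$ in $\mathbb V^{\otimes2k}$, and $p_\lambda$ is a polynomial in $\EE$ that does not depend on $m$ or $n$. Hence $\PP_\lambda\cong\phi_\lambda\mathbb V^{\otimes2k}$ for an element $\phi_\lambda\in H_{2k}$ that is independent of $m$ and $n$. Take $n=0$ and $m\geq2k$. Theorem \ref{thm:herm} then shows that $\phi_\lambda$ has rank one on $S^\nu$, for the partition $\nu$ in the statement, and vanishes on all other simple $H_{2k}$-modules. Schur--Weyl duality now identifies $\PP_\lambda$ for all $m$ and $n$.

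The third case follows in the same way, with $H_k\otimes H_k$ in place of $H_{2k}$.
\end{proof}

\section{Appendix: Notation}

\noindent
{\bf Section 1:} $\OO$, $\Bbbk$, $a$, $g$, $\theta$, cubic braiding.

\noindent
{\bf Section 2:} $b$, $\PP^n$, $\mm$, $\Delta$, $\nabla$, natural, $D$, $D'$, $\partial_f$, $\PD$, $\EE$, $\bar\EE$.

\noindent
{\bf Section 3:} $w_s$, $e(\lambda)$, $\bar e(\lambda)$, $T_\lambda$, $x(\lambda)$, $M$, $\beta(\lambda,s)$, $\Psi_\lambda$, $f_\lambda$.

\noindent
{\bf Sections 4 and 5:} $\PP_\lambda$, $p_\lambda$, $D_\lambda$, $Q_\lambda$, $C_\lambda$.

\noindent
{\bf Sections 6 and 7:} $\gamma_i$, $\Lambda_\lambda$, $\rho$, $U$, $X$, $\Omega$, $z_F$, $\sigma_k$.

\end{document}
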